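# The bilinear estimate for elliptic systems by orthogonal projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Auscher's extension of the Dahlberg–Hofmann bilinear estimate to elliptic systems with bounded, complex, $t$-independent coefficients. The known proof rests on the $T(b)$ argument from the solution of the Kato square root problem and on holomorphic functional calculus. We use neither. Instead we project constant vectors orthogonally onto the solutions in a cube. The means of these projections form a bounded submartingale of positive matrices, and the required Carleson estimate follows by telescoping.

## 1. Introduction

### The theorem

Let $n,m\ge1$ and $d=(1+n)m$. Split vectors as $f=(f_\perp,f_\parallel)\in\mathbb C^m\times\mathbb C^{nm}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb R^n)$, and add a subscript $E$ for $L^2(E)$. Put
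$$H=\{f\in L^2(\mathbb R^n;\mathbb C^d):\operatorname{curl}f_\parallel=0\}.$$
Let $A\in L^\infty(\mathbb R^n;\mathbb C^{d\times d})$ satisfy, for some $\kappa>0$, the Gårding inequality
$$\operatorname{Re}(Af,f)\ge\kappa\|f\|^2\qquad(f\in H).\tag{1}$$

As in [3, 4], a *Dirichlet solution* of $\operatorname{div}_{t,x}A\nabla_{t,x}U=0$ with datum $u\in L^2(\mathbb R^n;\mathbb C^m)$ is a function $U\in C^1((0,\infty);L^2)$, with $\nabla_xU\in C((0,\infty);L^2)$, such that:

- $U(t)\to u$ as $t\to0$, and $U(t),\nabla_{t,x}U(t)\to0$ as $t\to\infty$, all in $L^2$;
- the improper integral $\int_0^\infty\nabla_xU\,dt$ converges in $L^2$;
- for all $t>0$ and $\varphi\in C_c^\infty(\mathbb R^n;\mathbb C^m)$,
$$\int_t^\infty\big((A\nabla_{s,x}U(s))_\parallel,\nabla_x\varphi\big)\,ds=-\big((A\nabla_{t,x}U(t))_\perp,\varphi\big).\tag{2}$$

The Dirichlet problem is *well posed* if every $u$ has exactly one such solution. Fix an aperture $a>0$ and set
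$$|||F|||^2=\int_0^\infty\|F(t)\|^2\,\frac{dt}t,\qquad N_*v(x)=\sup_{|y-x|<at}|v(t,y)|.$$

**Theorem** (Auscher [3, Theorem 3.1]). *Suppose the Dirichlet problem is well posed, and let $U$ be the solution with datum $u$. For every $v\in W^{1,2}_{\rm loc}(\mathbb R^{1+n}_+;\mathbb C^d)$ for which the right side is finite,*
$$\Big|\iint_{\mathbb R^{1+n}_+}\nabla_{t,x}U\cdot\overline v\,dx\,dt\Big|\le C\|u\|\,\big(|||t\nabla_{t,x}v|||+\|N_*v\|\big).$$

Here $C$ is independent of $u$ and $v$. The $t$-integral is improper, and we also prove that it converges.

### Earlier proofs

Dahlberg [10] proved the estimate for harmonic functions on Lipschitz domains. Hofmann [11] proved it for small perturbations of real symmetric equations, using layer potentials and De Giorgi–Nash bounds. Shen [13, §2] gave a simple proof when $|\nabla A|^2t\,dx\,dt$ is a Carleson measure, which does not cover merely measurable coefficients.

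The only proof I know in the generality above is Auscher's. It has three layers.

1. It imports the quadratic estimate of Axelsson, Keith and McIntosh [7], which contains the Kato square root theorem [6]. The streamlined proof of that estimate in [5] needs off-diagonal decay, a principal part approximation, $T(b)$ test functions with a small parameter, a decomposition of matrix space into sectors, and a stopping time. Recent treatments of the Kato problem, such as [8], still use a $T(b)$ stopping-time argument.
2. It imports the bounded holomorphic functional calculus and spectral projections of [4], which represent $U$ and bound its square function.
3. It performs a second principal part approximation to treat $v$.

### What is new

The statement is Auscher's, and the contribution here is the proof. It replaces all three layers and quotes none of their results.

The new step is Lemma 1, which comes from Bessel's inequality and a telescoping sum. It shows that constants are close to exact local solutions, with errors satisfying a Carleson condition (Lemma 2). A partition of unity then gives one decomposition (Proposition 4), which we apply once to the boundary values and once to $v$.

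We assume only textbook facts: basic Hilbert space theory, the open mapping theorem, Plancherel's theorem, elementary Sobolev space theory and the Hardy–Littlewood maximal theorem.

Several ideas are borrowed. The first-order formulation is from [4]. The final integration by parts and the treatment of the tangential term are as in [11]. The matrices $M_Q$ below are modelled on the subadditive quantities of quantitative homogenization [1, 2], and the proof of Lemma 2 adapts the multiscale Poincaré inequality of [1]. When $n=1$, our construction gives the adapted averages of Coifman, Jones and Semmes [9].

## 2. First-order notation

Let
$$Df=(\operatorname{div}_xf_\parallel,\,-\nabla_xf_\perp),$$
acting on distributions. The Fourier transform shows that $D$ is self-adjoint on $\{f\in L^2:Df\in L^2\}$, that its range is dense in $H$, and that $D^2=-\Delta$ on $H$. For a smooth scalar $\eta$ we have $D(\eta f)=\eta Df+\sigma_\eta f$, where the matrix $\sigma_\eta$ is a fixed linear function of $\nabla\eta$.

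Define matrix functions $J$ and $B$ by
$$JF=((AF)_\perp,F_\parallel),\qquad BJF=(F_\perp,(AF)_\parallel).$$
Taking $f_\parallel=0$ in (1) shows that the block $A_{\perp\perp}$ has a bounded inverse. So $J^{-1}$ and $B$ are bounded, and $JH=H$. Since $\operatorname{Re}(BJF,JF)=\operatorname{Re}(AF,F)$, we obtain
$$\operatorname{Re}(Bf,f)\gtrsim\|f\|^2\qquad(f\in H).\tag{3}$$

Sections 3 and 4 use only (3) and the boundedness of $B$, so they also apply to $B^*$. Their constants depend only on $n,m,\kappa,\|A\|_\infty$ and $a$.

Cubes are open, $\ell(Q)$ is the side length, and $\langle w\rangle_Q$ is the mean of $w$ over $Q$. Matrices carry the Hilbert–Schmidt norm, and $D$ acts on them column by column.

## 3. Constants are close to local solutions

For a cube $Q$, consider the closed subspace
$$\mathcal S(Q)=\{h\in L^2(Q;\mathbb C^d):\ \operatorname{curl}h_\parallel=0\text{ and }DBh=0\text{ in }Q\}.$$
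Define the matrix function $b_Q$ by letting $b_Q\xi$ be the **orthogonal projection of the constant $\xi\in\mathbb C^d$ onto $\mathcal S(Q)$**. Since the projection is self-adjoint and idempotent,
$$M_Q:=\langle b_Q\rangle_Q=\langle b_Q^*b_Q\rangle_Q.$$
We claim that, with $c>0$ independent of $Q$,
$$cI\le M_Q\le I.\tag{4}$$

The upper bound holds because projections are contractions. For the lower bound, let $Z$ be the closure of $DC_c^\infty(Q;\mathbb C^d)$ in $L^2(Q)$. Its elements have mean zero and, extended by zero, lie in $H$. By (3) and Lax–Milgram there is $z\in Z$ with $B(\xi+z)\perp Z$ and $\|z\|_Q\lesssim|Q|^{1/2}|\xi|$. Then $h=\xi+z$ belongs to $\mathcal S(Q)$, so
$$|Q||\xi|^2=(h,\xi)_Q=(h,b_Q\xi)_Q\lesssim|Q|^{1/2}|\xi|\,\|b_Q\xi\|_Q.$$
This proves (4).

Set $G_Q=b_QM_Q^{-1}$. Its columns lie in $\mathcal S(Q)$, and
$$\langle G_Q\rangle_Q=I,\qquad\langle|G_Q|^2\rangle_Q\lesssim1.\tag{5}$$

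Given any cube $Q_0$, let $\mathcal D_k$ be the family of subcubes obtained by $k$ successive bisections. They have side $\ell_k=2^{-k}\ell(Q_0)$. Let $b_k,M_k,G_k$ be the functions on $Q_0$ equal to $b_Q,M_Q,G_Q$ on each $Q\in\mathcal D_k$.

**Lemma 1.** $\displaystyle\sum_{k\ge0}\|G_{k+1}-G_k\|_{Q_0}^2\lesssim|Q_0|$.

*Proof.* The function $b_k\xi$ is the orthogonal projection of $\xi$ onto $\bigoplus_{Q\in\mathcal D_k}\mathcal S(Q)$. These spaces increase with $k$, because a solution restricts to a solution. By Bessel's inequality,
$$\sum_k\|b_{k+1}-b_k\|_{Q_0}^2\le d|Q_0|.$$

The same inclusion, within one cube $Q\in\mathcal D_k$, gives $\|b_{k+1}\xi\|_Q\ge\|b_k\xi\|_Q$. In other words, $\langle M_{k+1}\rangle_Q\ge M_Q$. The product of two positive semidefinite matrices has nonnegative trace, so $\int_Q\operatorname{tr}\big(M_k(M_{k+1}-M_k)\big)\ge0$. Expanding the square, we get
$$\sum_k\|M_{k+1}-M_k\|_{Q_0}^2\le\sum_k\big(\|M_{k+1}\|_{Q_0}^2-\|M_k\|_{Q_0}^2\big)\le d|Q_0|.$$

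Finally,
$$G_{k+1}-G_k=\big[(b_{k+1}-b_k)-G_{k+1}(M_{k+1}-M_k)\big]M_k^{-1}.$$
Since $M_{k+1}-M_k$ is constant on each cube of $\mathcal D_{k+1}$, the lemma follows from (4) and (5). ∎

**Lemma 2.** *For every cube $Q$, the equation $D\Phi=I-G_Q$ in $Q$ has a solution in $L^2(Q)$. The solutions $\Phi_Q$ of least norm satisfy, for every cube $Q_0$,*
$$\sum_{k\ge0}\sum_{Q\in\mathcal D_k}\ell_k^{-2}\|\Phi_Q\|_Q^2\lesssim|Q_0|.$$

*Proof.* Let $Q\in\mathcal D_k$, and let $z$ be a column of $I-G_Q$. For $r>k$, write on $Q$
$$I-G_Q=(I-G_r)+\sum_{j=k}^{r-1}(G_{j+1}-G_j).$$
By (5), $G_{j+1}-G_j$ has mean zero on each cube of $\mathcal D_j$. Likewise $I-G_r$ has mean zero on each cube of $\mathcal D_r$, and it is bounded in $L^2(Q)$ uniformly in $r$. Pair with $V\in W^{1,2}(Q;\mathbb C^d)$, apply Poincaré's inequality on these cubes, and let $r\to\infty$. This gives
$$|(z,V)_Q|\le\delta_Q\|\nabla V\|_Q,\qquad\delta_Q:=C\sum_{j\ge k}\ell_j\|G_{j+1}-G_j\|_Q.\tag{6}$$

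We now solve $D\phi=z$ with $\|\phi\|_Q\le2\delta_Q$. By (6) and the Riesz representation theorem, $z_\perp=\operatorname{div}\phi_\parallel$ for some $\phi_\parallel$ with $\|\phi_\parallel\|_Q\le\delta_Q$.

Since $z_\parallel$ is curl free, $z_\parallel=-\nabla\phi_\perp$ for some $\phi_\perp\in W^{1,2}(Q)$ of mean zero. Solve $\Delta p=\phi_\perp$ in $Q$ with zero Neumann data. Expansion in cosines shows that $\|\nabla^2p\|_Q=\|\phi_\perp\|_Q$. Taking $V=(0,\nabla p)$ in (6) gives
$$\|\phi_\perp\|_Q^2=(z_\parallel,\nabla p)_Q\le\delta_Q\|\phi_\perp\|_Q.$$

Thus $\Phi_Q$ exists and $\|\Phi_Q\|_Q\lesssim\delta_Q$. By Cauchy–Schwarz,
$$\ell_k^{-2}\|\Phi_Q\|_Q^2\lesssim\sum_{j\ge k}2^{k-j}\|G_{j+1}-G_j\|_Q^2.$$
Sum over $Q$ and $k$, and apply Lemma 1. ∎

## 4. Gluing the local solutions

In this section $Q$ and $R$ denote standard dyadic cubes of $\mathbb R^n$, and $2Q,3Q$ are concentric dilates. Put $\mu_Q=\ell(Q)^{-2}\|\Phi_{3Q}\|_{3Q}^2$. Then
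$$\sum_{Q\subset R}\mu_Q\lesssim|R|.\tag{7}$$

This follows from the familiar three-lattice observation (see [12]). A tripled dyadic interval $(j\ell,(j+3)\ell)$ is one half of a tripled dyadic interval of twice its length: extend it to the right if $j$ is even, and to the left if $j$ is odd. So for $Q\subset R$, the cube $3Q$ arises by repeated bisection from some $3R'$ with $\ell(R')=\ell(R)$. Since $3R'$ meets $R$, there are at most $3^n$ choices of $R'$. Lemma 2, applied to each $3R'$, gives (7).

For $w\in L^2(\mathbb R^n;\mathbb C^d)$ and $t>0$, define a variant of Peetre's $K$-functional:
$$K_t(w)=\inf\big\{t\|DBg\|+t^{-1}\|\psi\|+\|e\|:\ w=g+D\psi+e\big\}.$$
Here $g,DBg,\psi,D\psi,e$ are all required to lie in $L^2$. This is a seminorm with $K_t(w)\le\|w\|$ and $K_s\le\max(s/t,t/s)K_t$. In particular it is continuous in $(t,w)$. We write $K_t^*$ when $B$ is replaced by $B^*$.

**Lemma 3.** *For $\ell\in2^{\mathbb Z}$ and $w\in W^{1,2}(\mathbb R^n;\mathbb C^d)$,*
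$$K_\ell(w)^2\lesssim\ell^2\|\nabla w\|^2+\sum_{\ell(Q)=\ell}\mu_Q|\langle w\rangle_Q|^2.$$

*Proof.* We first record Caccioppoli's inequality. If $\phi,D\phi\in L^2(\Omega)$ and $DBD\phi=0$ in an open set $\Omega$, then for real $\eta\in C_c^\infty(\Omega)$,
$$\|\eta D\phi\|\lesssim\|\nabla\eta\|_\infty\|\phi\|_\Omega.\tag{8}$$
Indeed, put $y=D(\eta\phi)\in H$ and $r=\sigma_\eta\phi$, so that $\eta D\phi=y-r$. Testing the equation with mollifications of $\eta^2\phi$ gives $(B(y-r),y+r)=0$. Then (3) yields $\|y\|\lesssim\|r\|$.

Now let all cubes have side $\ell$. Take a partition of unity $\chi_Q\in C_c^\infty(2Q)$ with $0\le\chi_Q\le1$ and $|\nabla\chi_Q|\lesssim1/\ell$. Write $\sigma_Q=\sigma_{\chi_Q}$, so that $\sum\sigma_Q=0$. On $3Q$ set
$$\psi_Q=\Phi_{3Q}\langle w\rangle_Q,\qquad g_Q=G_{3Q}\langle w\rangle_Q=\langle w\rangle_Q-D\psi_Q.$$
Let $\varepsilon_Q=\ell\|\nabla w\|_{3Q}+\ell^{-1}\|\psi_Q\|_{3Q}$. The sum $\sum\varepsilon_Q^2$ is at most a constant times the right side of the lemma, which is finite by (7).

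We have $w=g+D\psi+e$, where
$$g=\sum\chi_Qg_Q,\qquad\psi=\sum\chi_Q\psi_Q,\qquad e=\sum\chi_Q(w-\langle w\rangle_Q)-\sum\sigma_Q\psi_Q.$$
Bounded overlap and Poincaré's inequality give $\ell^{-2}\|\psi\|^2+\|e\|^2\lesssim\sum\varepsilon_Q^2$. Also $g\in L^2$ by (5), and hence $D\psi\in L^2$.

It remains to bound $DBg$. Since $DBg_Q=0$ in $3Q$, on each cube $R$ we have
$$DBg=\sum_Q\sigma_QBg_Q=\sum_{Q:\,2Q\cap R\ne\emptyset}\sigma_QB(g_Q-g_R).$$
For such a $Q$, let $\xi=\langle w\rangle_Q-\langle w\rangle_R$. Poincaré's inequality gives $|R|^{1/2}|\xi|\lesssim\varepsilon_Q$. With the origin at the centre of $R$, the linear function $\lambda(x)=(-x\cdot\xi_\parallel,\ x\otimes\xi_\perp/n)$ satisfies $D\lambda=\xi$. Therefore
$$g_Q-g_R=D(\lambda-\psi_Q+\psi_R)\quad\text{in }\Omega=3Q\cap3R.$$
The set $2Q\cap R$ is at distance at least $\ell/2$ from $\partial\Omega$. So (8) gives $\|g_Q-g_R\|_{2Q\cap R}\lesssim\varepsilon_Q+\varepsilon_R$. Summing over $R$ gives $\ell^2\|DBg\|^2\lesssim\sum\varepsilon_Q^2$. ∎

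**Proposition 4.** *For $v$ as in the Theorem and $h\in H$,*
$$\int_0^\infty K_t(v(t))^2\,\frac{dt}t\lesssim|||t\nabla_xv|||^2+\|N_*v\|^2,\tag{9}$$
$$\int_0^\infty K_t(h)^2\,\frac{dt}t\lesssim\|h\|^2.\tag{10}$$
*The same estimates hold for $K_t^*$.*

*Proof.* For almost every $t$, apply Lemma 3 to $v(t)$, with $\ell\le at/\sqrt n<2\ell$. Cubes of this side satisfy $|\langle v(t)\rangle_Q|\le\inf_QN_*v$. So the left side of (9) is at most a constant times
$$|||t\nabla_xv|||^2+\sum_Q\mu_Q\inf_Q(N_*v)^2.$$
The last sum is $\lesssim\|N_*v\|^2$ by Carleson's usual argument. Namely, apply (7) to the maximal cubes with $\inf_Q(N_*v)^2>s$. This shows that the sum of $\mu_Q$ over all cubes with that property is $\lesssim|\{(N_*v)^2>s\}|$. Now integrate over $s>0$.

For (10), write $h=v(t)+D\psi(t)$, where
$$v(t)=e^{t^2\Delta}h,\qquad\psi(t)=D(-\Delta)^{-1}(1-e^{t^2\Delta})h.$$
Then $K_t(h)\le K_t(v(t))+t^{-1}\|\psi(t)\|$. Plancherel's theorem gives $|||t\nabla_xv|||+|||t^{-1}\psi|||\lesssim\|h\|$, and the maximal theorem gives $\|N_*v\|\lesssim\|h\|$. Apply (9). ∎

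## 5. Proof of the Theorem

### Step 1. Resolvents

Let $T$ be the operator $DB$ in $H$, with domain $\{h\in H:DBh\in L^2\}$. Let $P$ be the orthogonal projection onto $H$, so that $D=DP$. By (3), $\beta=PB|_H$ is invertible and $\operatorname{Re}(\beta^{-1}h,h)\gtrsim\|h\|^2$.

For real $t$, the operator $itD$ is skew-adjoint in $H$. Hence $\beta^{-1}+itD$ and its adjoint are bounded below, uniformly in $t$. Since $1+itT=(\beta^{-1}+itD)\beta$, the operators $R_t=(1+itT)^{-1}$ and $tTR_t=i(R_t-1)$ are uniformly bounded on $H$.

Put $\Theta_t=tTR_t^2$. We claim that
$$\|\Theta_th\|\lesssim K_t(h)\qquad(h\in H).\tag{11}$$
Given $h=g+D\psi+e$, apply the bounded operator $\pi=\beta^{-1}PB$, which fixes $H$. This gives $h=\pi g+D\psi+\pi e$. Since $T\pi g=DBg$ and $D\psi=T\beta^{-1}P\psi$,
$$\Theta_th=R_t^2(tDBg)+(tTR_t)^2(t^{-1}\beta^{-1}P\psi)+\Theta_t\pi e.$$
This proves (11).

### Step 2. Interior estimates

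Suppose $f\in L^2_{\rm loc}((0,\infty);H)$ solves
$$f'+DBf=0\tag{12}$$
in distributions on $\mathbb R^{1+n}_+$, where $f'=\partial_tf$. For $\eta\in C_c^\infty(0,\infty)$, the Fourier transform in $t$ gives $(i\tau+T)\widehat{\eta f}=\widehat{\eta'f}$. Thus $i\tau\widehat{\eta f}=R_{-1/\tau}\widehat{\eta'f}$, and by Plancherel's theorem
$$\int\|(\eta f)'\|^2\,dt\lesssim\int\|\eta'f\|^2\,dt.$$
So $f'$ is again a locally square integrable solution, and we may iterate. By the Sobolev inequality on an interval, $f$ is smooth with values in $H$, and
$$\|t^kf^{(k)}(t)\|^2\le C_k\int_{t/2}^{2t}\|f(s)\|^2\,\frac{ds}s\qquad(k\ge0).\tag{13}$$
Moreover $Tf^{(k)}(t)=-f^{(k+1)}(t)$ for every $t>0$.

### Step 3. Well-posedness

Let $X$ be the space of solutions $f\in C([0,\infty);H)$ of (12) that tend to $0$ at infinity. It is a Banach space under the supremum norm. In terms of $F=J^{-1}f$, equation (12) reads
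$$F_\parallel'=\nabla_xF_\perp,\qquad(AF')_\perp=-\operatorname{div}_x(AF)_\parallel.\tag{14}$$

If $f\in X$, then $U=F_\perp$ is a Dirichlet solution. Indeed, the first equation says that $\nabla_{t,x}U=F'$, and the second is then (2). The required regularity and limits follow from (13) and the definition of $X$.

Conversely, given a Dirichlet solution $U$, put $F(t)=-\int_t^\infty\nabla_{s,x}U\,ds$. Then $F\in C([0,\infty);H)$ tends to $0$ at infinity, $F_\perp=U$, and (2) gives (14). So $JF\in X$. These two constructions are mutually inverse.

Well-posedness therefore says that the bounded map $f\mapsto F_\perp(0)$ from $X$ to $L^2(\mathbb R^n;\mathbb C^m)$ is bijective. By the open mapping theorem,
$$\sup_{t\ge0}\|f(t)\|\le C_A\|F_\perp(0)\|\qquad(f\in X).\tag{15}$$
From now on constants may also depend on $C_A$, and $f=JF$ corresponds to the given solution $U$.

### Step 4. The square function

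Fix $t>0$. Since $\Theta_t$ is bounded and commutes with $T$, the function $q(s)=\Theta_tf(s)$ belongs to $X$. Furthermore,
$$-tf'(s)=tTf(s)=(1+itT)^2q(s)=q(s)-2itq'(s)-t^2q''(s).$$
Take $s=t$, apply (13) and (15) to $q$, and then use (11):
$$\|tf'(t)\|\lesssim\sup_s\|q(s)\|\lesssim\|q(0)\|\lesssim K_t(f(0)).$$
By (10) and (15), $|||tf'|||\lesssim\|f(0)\|\lesssim\|u\|$.

Put $S(t)=\sum_{k=1}^3\|t^kf^{(k)}(t)\|$. Applying (13) to $f'$ gives $S(t)^2\lesssim\int_{t/2}^{2t}\|sf'(s)\|^2\,ds/s$. Hence
$$\int_0^\infty S(t)^2\,\frac{dt}t\lesssim\|u\|^2,\qquad S(t)\to0\ \text{ as }t\to0\text{ or }t\to\infty.\tag{16}$$

### Step 5. Integration by parts

The hypotheses on $v$ imply that $v\in W^{1,2}_{\rm loc}((0,\infty);L^2)$ and $\|v(t)\|\le\|N_*v\|$. Since $\nabla_{t,x}U=F'$,
$$\int_{t_0}^{t_1}(\nabla_{t,x}U,v)\,dt=\Big[(tF',v)\Big]_{t_0}^{t_1}-\int_{t_0}^{t_1}\Big[(tF',t\partial_tv)+(t^2F'',v)\Big]\frac{dt}t.\tag{17}$$
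By (16), the boundary terms vanish as $t_0\to0$ and $t_1\to\infty$.

Let $w=(v_\perp,0)$. Since $F_\parallel''=\nabla_xF_\perp'$ and $F_\perp=(Bf)_\perp$, for almost every $t$ we have
$$(F'',v)=-(F_\perp',\operatorname{div}_xv_\parallel)+(Bf'',w).$$
Take any decomposition $w(t)=g+D\psi+e$ admissible for $K_t^*$. Using $f''=-DBf'$, $DBf''=-f'''$ and the self-adjointness of $D$, we get
$$(Bf'',w)=-(Bf',DB^*g)-(f''',\psi)+(Bf'',e).$$
Taking the infimum over decompositions gives $t^2|(Bf'',w)|\lesssim S(t)K_t^*(w(t))$.

The bracket in the last integral of (17) is therefore bounded in absolute value by a constant times
$$S(t)\big(\|t\nabla_{t,x}v(t)\|+K_t^*(w(t))\big).$$
By Cauchy–Schwarz, (16), and (9) for $B^*$, that integral converges absolutely on $(0,\infty)$ and has modulus at most
$$C\|u\|\big(|||t\nabla_{t,x}v|||+\|N_*v\|\big).$$
This proves the Theorem. ∎

**Remark 1.** As noted in [3], one may replace $N_*v(x)$ by $\sup_{t>0}\langle|v(t)|\rangle_{\{y:|y-x|<at\}}$. Our proof gives this too, since (9) uses only means over cubes. The bound $\sup_t\|v(t)\|<\infty$, needed in Step 5, then follows from Poincaré's inequality and averaging over $(t,2t)$.

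**Remark 2.** The proof of (11) applies equally to $tTR_tR_{-t}$. With (10), and without any well-posedness assumption, it gives
$$\int_0^\infty\|tDB(1+t^2(DB)^2)^{-1}h\|^2\,\frac{dt}t\lesssim\|h\|^2\qquad(h\in H).$$
This is the quadratic estimate of [5, 7] for the present operator $D$. So the main input of the earlier proof, which also underlies the Kato square root theorem, is obtained here as a by-product.
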